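\documentclass[a4paper,11pt]{amsart}

\usepackage[left=2.5cm,top=3cm,bottom=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\cov}{\rightsquigarrow}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{conj*}{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{convention*}{Convention}
\newtheorem{rem}[thm]{Remark}

\title[Coprime extensions and prime power coverings]{Coprime extensions of transitive actions and prime power coverings of finite groups}
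\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a normal subgroup of a finite group $A$, and let $U \leq G$ meet every $A$-conjugacy class of elements of $G$ of prime power order. Giudici, Morgan and Praeger conjectured that $|G:U|$ is bounded in terms of $|A:G|$. In this article, we disprove their conjecture by repeatedly extending a transitive action by submodules of graded modules. We obtain solvable groups with $|A:G| = 112$ and $|G:U| = 112^j$ for every $j$, as well as counterexamples whose orders avoid any given finite set of primes. We deduce that $\Q(\zeta_{113})$ has an infinite algebraic extension with the same relative Brauer group over $\Q$. Finally, we show that the threshold in Isbell's conjecture for the degrees $p^ab$ is at least of order $(\log b)^2$ for infinitely many $b$.
\end{abstract}

\maketitle

\section*{Introduction}

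Let $U$ be a proper subgroup of a finite group $G$. By a classical theorem of Jordan, some conjugacy class of $G$ is disjoint from $U$. Fein, Kantor and Schacher \cite{FKS} proved, by means of the classification of finite simple groups, that one can even find such a class consisting of elements of prime power order. Their interest in this statement was arithmetical: it implies that the relative Brauer group of a nontrivial finite extension of number fields is infinite.

When two extensions of the same ground field are compared, conjugacy has to be taken in a larger group. Two such extensions are \emph{Kronecker equivalent} if, with finitely many exceptions, the same primes of the ground field have a divisor of degree one in both. This relation was studied by Jehne \cite{Jehne}, see also \cite{Klingen}, and it amounts to two subgroups of a Galois group meeting the same conjugacy classes. If relative Brauer groups are compared instead, only the classes of elements of prime power order matter. For this weaker relation, we refer to Guralnick \cite{Guralnick} and Lochter \cite{Lochter}. If one of the fields is Galois and contained in the other, one arrives at the following notions.

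\begin{defn*}
Let $A$ be a finite group and let $U \leq G \trianglelefteq A$. Then $U$ is an \emph{$A$-covering subgroup} of $G$ if each element of $G$ is conjugate in $A$ to an element of $U$. It is an \emph{$A$-prime-power-covering subgroup} of $G$ if this holds for each element of $G$ of prime power order.
\end{defn*}

\begin{convention*}
All permutation groups and their modules are finite, and groups act from the left. We write $\Z_m = \Z/m\Z$. A \emph{$p$-element} is an element whose order is a power of the prime $p$. The identity counts as a $p$-element for every $p$.
\end{convention*}

Proper covering subgroups do exist: take $G$ of order $4$ and $U$ of order $2$ in the alternating group of degree $4$. Neumann and Praeger conjectured that the index of an $A$-covering subgroup of $G$ is nevertheless bounded in terms of $|A:G|$, see \cite{Praeger} and \cite[Problem 11.71]{Kourovka}. Giudici, Morgan and Praeger \cite{GMP} proposed the corresponding extension of the Fein--Kantor--Schacher theorem:

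\begin{conj*}[Giudici, Morgan, Praeger]
There is a function $f$ such that $|G:U| \leq f(|A:G|)$ whenever $U$ is an $A$-prime-power-covering subgroup of $G$.
\end{conj*}

The evidence for these two conjectures includes the following results.

\begin{enumerate}
\item If $A = G$, then $G$ is the only $A$-prime-power-covering subgroup of $G$ \cite{FKS}.
\item If $|A:G| = 2$, then $G$ is the only $A$-covering subgroup of $G$, by a theorem of Saxl \cite{Saxl}.
\item The index of an $A$-covering subgroup is bounded in terms of $|A:G|$ and the number of $A$-chief factors of $G$. This was stated by Praeger \cite{Praeger}, and a corrected proof was given by Fusari, Harper and Spiga \cite{FHS}.
\item Giudici, Morgan and Praeger \cite{GMP} proved their conjecture when the action of $G$ on the cosets of $U$ is innately transitive, and in particular when $U$ is maximal in $G$.
\end{enumerate}

A counterexample should therefore be sought among highly imprimitive actions. Our way of producing them comes from the work of Dietzel \cite{Dietzel} on the Yang--Baxter equation. He builds indecomposable solutions recursively from \emph{coprime extensions}. In each step, the permutation group is enlarged by a submodule of a module that is graded by the current set of points. Transitivity is then read off from the projections of this submodule, and fixed points are read off from the zeros of its elements.

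We use the same extension step, but impose coprimality only on the point stabilizers of the group induced on one block. This allows the same primes to be used again and again. We show that elements of prime power order keep their fixed points under such an extension if the module is \emph{vanishing} (Section~\ref{sec:extensions}), and we construct vanishing modules from finite local rings and from complete graphs (Section~\ref{sec:modules}). The decisive fact is that the regular action of $\Z_{112}$ has a vanishing module with values in $\Z_{112}$ itself, so that the process never stops.

It follows that the conjecture of Giudici, Morgan and Praeger is false (Section~\ref{sec:coverings}). It fails for $\{2,7\}$-groups with $A/G \cong \Z_{112}$, it fails for $|A:G| = 55$, and it fails for groups of order prime to any given integer. We then realize our towers over number fields and obtain infinite extensions along which the relative Brauer group does not grow (Section~\ref{sec:brauer}). The last section applies the construction to a conjecture of Isbell, where it gives a lower bound that is quadratic in $\log b$. The earlier bounds that we know of are linear in $\log b$.

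Our examples do not decide the conjecture of Neumann and Praeger. The reason is explained in Remark~\ref{rem:NP}.

\section{Preliminaries}

We first translate the problem into the language of group actions.

\begin{defn}
A \emph{covering triple} $(A,G,X)$ consists of a group $A$ acting transitively on a set $X$ and a normal subgroup $G$ of $A$ such that
\begin{enumerate}
\item $G$ contains the point stabilizers $A_x$ ($x \in X$),
\item each element of $G$ of prime power order has a fixed point on $X$.
\end{enumerate}
\end{defn}

For example, if a group $B$ acts on itself by left multiplication, then $(B,1,B)$ is a covering triple.

\begin{pro} \label{pro:translation}
Let $(A,G,X)$ be a covering triple and $x \in X$. Then $U = A_x$ is an $A$-prime-power-covering subgroup of $G$, and $|G:U| = |X|/|A:G|$.
\end{pro}

\begin{proof}
An element $g$ fixes $ax$ if and only if $a^{-1}ga \in U$. Moreover, $|X| = |A:U|$.
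\end{proof}

Let $A$ act transitively on $X$. A \emph{block} is a nonempty subset $Y \subseteq X$ such that each $gY$ ($g \in A$) is equal to $Y$ or disjoint from $Y$. Singletons and $X$ itself are allowed. The setwise stabilizer of a block $Y$ induces a transitive permutation group on $Y$, which we denote by $A[Y]$. If $A[Y]$ is regular and isomorphic to $B$, we call $Y$ a \emph{regular block of type $B$}. In this case, we may identify $Y$ with $B$, acted upon by left multiplication.

For an abelian group $R$, the group $R^X$ of functions $X \to R$ is an $A$-module under $(g \cdot f)(x) = f(g^{-1}x)$. Given a submodule $K \leq R^X$, the semidirect product $K \rtimes A$, with multiplication $(f,g)(f',g') = (f + g \cdot f',gg')$, acts on $X \times R$ by
\begin{equation} \label{eq:action}
(f,g)(x,r) = (gx,\ r + f(gx)).
\end{equation}
This action is faithful if $A$ is faithful on $X$. In the terminology of \cite{Dietzel}, $R^X$ is an $X$-graded module and $X \times R$ is its scattering.

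\begin{defn}
A submodule $K \leq R^X$ is \emph{full} if the evaluation $K \to R$; $f \mapsto f(x)$ is surjective for one, and hence for every, $x \in X$.
\end{defn}

The next proposition is the group-theoretic counterpart of the description of parallel extensions in \cite[Section 3]{Dietzel}. We write $K|_Y$ for the group of restrictions $f|_Y$ with $f \in K$.

\begin{pro} \label{pro:blocks}
Let $A$ be transitive on $X$ and let $K \leq R^X$ be a full submodule. Then $K \rtimes A$ is transitive on $X \times R$. If $Y \subseteq X$ is a block, then $Y \times R$ is a block, and the group induced on it is $K|_Y \rtimes A[Y]$, acting as in \eqref{eq:action}. In particular, each fiber $\{x\} \times R$ is a regular block of type $R$.
\end{pro}

\begin{proof}
The group $A$ permutes the fibers transitively, and $K$ is transitive on each fiber because it is full. The element $(f,g)$ maps $Y \times R$ to $gY \times R$, so $Y \times R$ is a block. Its stabilizer consists of the pairs $(f,g)$ with $f \in K$ and $gY = Y$. By \eqref{eq:action}, such a pair acts on $Y \times R$ as $(f|_Y,g|_Y)$. The last statement is the case $Y = \{x\}$.
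\end{proof}

\section{Construction of coprime extensions of transitive actions} \label{sec:extensions}

By \eqref{eq:action}, an element $f \in K$ has a fixed point on $X \times R$ precisely when it has a zero. This suggests the following definition.

\begin{defn}
Let $H$ be transitive on $Y$ and let $R$ be an abelian group. An $H$-submodule $M \leq R^Y$ is \emph{$p$-vanishing} if it is full and each $p$-element of $M$ has a zero on $Y$. It is \emph{vanishing} if it is $p$-vanishing for every prime $p$.

For a group $B$, we write $B \cov R$ if $R^B$ has a vanishing submodule with respect to the left regular action of $B$.
\end{defn}

We can now state the main result of this section.

\begin{thm} \label{thm:extension}
Let $A$ be transitive on $X$, let $G \trianglelefteq A$, let $Y \subseteq X$ be a block, and put $H = A[Y]$. Let $R$ be an abelian group with
\begin{equation} \label{eq:coprime}
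\gcd(|R|,|H_y|) = 1 \quad (y \in Y),
\end{equation}
and let $M \leq R^Y$ be a full $H$-submodule. Put
\[
K = \{ f \in R^X : (g \cdot f)|_Y \in M \textnormal{ for all } g \in A \}.
\]
\begin{enumerate}
\item $K$ is a full $A$-submodule of $R^X$ with $K|_Y = M$.
\item If $M$ is $p$-vanishing and each $p$-element of $G$ has a fixed point on $X$, then each $p$-element of $K \rtimes G$ has a fixed point on $X \times R$.
\item If $M$ is vanishing and $(A,G,X)$ is a covering triple, then $(K \rtimes A, K \rtimes G, X \times R)$ is a covering triple.
\end{enumerate}
\end{thm}

We refer to the action of $K \rtimes A$ on $X \times R$ as the \emph{coprime extension by $M$}. Note that $(K \rtimes A)/(K \rtimes G) \cong A/G$. Note also that \eqref{eq:coprime} holds for every $R$ if $Y$ is a regular block.

\begin{proof}
(1) By its definition, $K$ is a submodule with $K|_Y \subseteq M$. Take a function in $M$ and extend it by zero to a function $f$ on $X$. If $gY = Y$, then $(g \cdot f)|_Y \in M$, as $M$ is $H$-invariant. Otherwise $gY \cap Y = \emptyset$, and $(g \cdot f)|_Y = 0$. Hence $f \in K$. This proves $K|_Y = M$, and so $K$ is full.

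(2) Let $(f,g) \in K \rtimes G$ be a $p$-element. Then $g$ is a $p$-element of $G$, so it fixes a point $y \in X$. After conjugating $(f,g)$ by an element of $A$, we may assume that $y \in Y$.

If $p \nmid |R|$, then the $p$-element $(f,g)$ permutes the set $\{y\} \times R$, whose size is prime to $p$. Thus it has a fixed point there.

Suppose that $p \mid |R|$. As $g$ fixes $y$, it stabilizes $Y$ and induces a $p$-element of $H_y$. By \eqref{eq:coprime}, $g$ therefore fixes $Y$ pointwise. Consequently,
\[
(f,g)^i(z,r) = (z,\ r + i f(z)) \quad (z \in Y,\ r \in R,\ i \geq 0).
\]
Taking for $i$ the order of $(f,g)$, we see that $f|_Y$ is a $p$-element of $M$. Hence $f(z) = 0$ for some $z \in Y$, and $(f,g)$ fixes $(z,0)$.

(3) The action is transitive by Proposition~\ref{pro:blocks}. If $(f,g)$ fixes $(x,r)$, then $g \in A_x \leq G$, so the point stabilizers lie in $K \rtimes G$. The remaining condition follows from (2).
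\end{proof}

Since the fibers of an extension are regular blocks, the theorem can be iterated:

\begin{cor} \label{cor:tower}
Let $B_0 \leq B$ be groups and let $R_1,R_2,\ldots$ be abelian groups with
\[
B_0 \cov R_1 \cov R_2 \cov \cdots .
\]
Then there are covering triples $(A_j,G_j,X_j)$ ($j \geq 0$) with $(A_0,G_0,X_0) = (B,1,B)$ and
\[
(A_j,G_j,X_j) = (K_j \rtimes A_{j-1},\ K_j \rtimes G_{j-1},\ X_{j-1} \times R_j) \quad (j \geq 1)
\]
for suitable submodules $K_j \leq R_j^{X_{j-1}}$. In particular, $A_j/G_j \cong B$, and $G_j$ has an $A_j$-prime-power-covering subgroup of index $|R_1| \cdots |R_j|$.
\end{cor}

\begin{proof}
The subset $B_0 \subseteq X_0$ is a regular block of type $B_0$, to which we apply Theorem~\ref{thm:extension} with $R = R_1$. For $j \geq 1$, the set $X_j$ contains a regular block of type $R_j$ by Proposition~\ref{pro:blocks}, and we apply the theorem with $R = R_{j+1}$. The index is given by Proposition~\ref{pro:translation}.
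\end{proof}

Two formal rules will help us to find such chains.

\begin{lem} \label{lem:rules}
\leavevmode
\begin{enumerate}
\item If $B \cov R$ and $B$ is a quotient of $B'$, then $B' \cov R$.
\item If $B \cov R$ and $B \cov R'$ with $\gcd(|R|,|R'|) = 1$, then $B \cov R \times R'$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), compose the functions of a vanishing module with the epimorphism $B' \twoheadrightarrow B$. For (2), let $M \leq R^B$ and $M' \leq (R')^B$ be vanishing. Then $M \times M' \leq (R \times R')^B$ is full. As $|M|$ and $|M'|$ are coprime, each of its elements of prime power order lies in $M$ or in $M'$, and therefore has a zero.
\end{proof}

\section{Vanishing modules} \label{sec:modules}

In this section, we provide two sources of vanishing modules.

The first one concerns cyclic groups. For $a = 1$, it is the familiar covering of a finite field by the multiples of a hyperplane. This covering underlies the examples of transitive groups without fixed-point-free elements of prime order in \cite{FKS,CGJ}, and it is an instance of the cyclically covering subspaces of Cameron, Ellis and Raynaud \cite{CER}. For $a > 1$, we lift it in the manner of Hensel's lemma. The functions that arise are linear recurring sequences over $\Z_{p^a}$, for which lifting arguments of this kind are standard, see \cite{KKMN}.

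\begin{pro} \label{pro:hensel}
Let $p$ be a prime, let $a \geq 1$ and $d \geq 2$, and suppose that $d \geq 3$ if $p = 2$. Let $e$ be a divisor of $p^d-1$ such that the subgroup of order $e$ of $\F_{p^d}^{\times}$ maps onto $\F_{p^d}^{\times}/\F_p^{\times}$. Then
\[
\Z_{ep^{a-1}} \cov \Z_{p^a}.
\]
\end{pro}

\begin{proof}
Choose a monic polynomial $h \in \Z[t]$ of degree $d$ that is irreducible modulo $p$, and put $\Ob = \Z[t]/(p^a,h)$. This is a local ring with maximal ideal $p\Ob$ and residue field $\F_{p^d}$, and it is a free $\Z_{p^a}$-module with basis $1,t,\ldots,t^{d-1}$. Let $\varphi: \Ob \to \Z_{p^a}$ be the linear form that extracts the coefficient of $t$.

The kernel of $\Ob^{\times} \twoheadrightarrow \F_{p^d}^{\times}$ is a $p$-group. Hence there is an element $\xi \in \Ob^{\times}$ of order $e$ whose residue also has order $e$. Put $u = 1 + pt$. By the binomial theorem and induction on $i \geq 1$, we have
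\[
u^{p^{i-1}} = 1 + p^ic_i
\]
with polynomials $c_i \in \Z[t]$. Here $c_i \equiv t \pmod p$ if $p$ is odd or $i = 1$, and $c_i \equiv t + t^2 \pmod 2$ if $p = 2$ and $i \geq 2$. Since $d \geq 3$ for $p = 2$, we get in all cases
\begin{equation} \label{eq:derivative}
\varphi(c_i) \equiv 1 \pmod p.
\end{equation}
Moreover, $u^{p^{a-1}} = 1$ in $\Ob$. Therefore $C = \langle \xi,u \rangle$ is a cyclic group of order dividing $ep^{a-1}$.

We claim that for each $v \in \Ob$, there is a $c \in C$ with $\varphi(cv) = 0$. Every element of $\Ob$ is a power of $p$ times a unit, so we may assume that $v$ is a unit. After multiplying $v$ by a power of $\xi$, we may assume, by the choice of $e$, that $v \equiv \lambda \pmod p$ for an integer $\lambda$ prime to $p$. Then $\varphi(v) \equiv 0 \pmod p$.

Suppose that $\varphi(v) \equiv 0 \pmod{p^i}$ with $1 \leq i < a$. For $k \geq 0$, the element $v' = u^{kp^{i-1}}v$ is again congruent to $\lambda$ modulo $p$, and \eqref{eq:derivative} gives
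\[
\varphi(v') \equiv \varphi(v) + kp^i\varphi(c_iv) \equiv \varphi(v) + k\lambda p^i \pmod{p^{i+1}}.
\]
For a suitable $k$, we thus have $\varphi(v') \equiv 0 \pmod{p^{i+1}}$. Repeating this step proves the claim.

For $v \in \Ob$, define $f_v: C \to \Z_{p^a}$ by $f_v(c) = \varphi(c^{-1}v)$. The map $v \mapsto f_v$ is additive and satisfies $c \cdot f_v = f_{cv}$, so its image is a submodule. It is full because $f_t(1) = 1$, and each of its elements has a zero by the claim. Hence $C \cov \Z_{p^a}$, and Lemma~\ref{lem:rules}(1) completes the proof.
\end{proof}

\begin{cor} \label{cor:arrows}
We have $\Z_m \cov \Z_{p^a}$ in each of the following cases:
\begin{enumerate}
\item $p = 2$, and $m$ is divisible by $7 \cdot 2^{a-1}$ or by $15 \cdot 2^{a-1}$,
\item $p$ is odd, and $m$ is divisible by $(p^2-1)p^{a-1}$,
\item $p = 7$, and $m$ is divisible by $16 \cdot 7^{a-1}$.
\end{enumerate}
In particular,
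\begin{equation} \label{eq:loop}
\Z_{120} \cov \Z_{240} \cov \Z_{112} \cov \Z_{112}.
\end{equation}
\end{cor}

\begin{proof}
We use Proposition~\ref{pro:hensel} and Lemma~\ref{lem:rules}(1). Take $(d,e) = (3,7)$ or $(4,15)$ in case (1), and $(d,e) = (2,p^2-1)$ in case (2). In case (3), take $(d,e) = (2,16)$. This is allowed since the Sylow $2$-subgroup of $\F_{49}^{\times}$ has order $16$ and maps onto the group $\F_{49}^{\times}/\F_7^{\times}$ of order $8$.

As $120$ is divisible by $15 \cdot 8$, by $8$ and by $24$, we have $\Z_{120} \cov R$ for $R = \Z_{16},\Z_3,\Z_5$. As $240$ is divisible by $15 \cdot 8$ and by $16$, we have $\Z_{240} \cov R$ for $R = \Z_{16},\Z_7$. As $112$ is divisible by $7 \cdot 8$ and by $16$, we have $\Z_{112} \cov R$ for $R = \Z_{16},\Z_7$. Now \eqref{eq:loop} follows from Lemma~\ref{lem:rules}(2).
\end{proof}

The second source of vanishing modules is the pigeonhole principle.

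\begin{pro} \label{pro:differences}
Let $H$ act on a set $\Delta$ and transitively on a set $Y$. Let $\alpha,\beta: Y \to \Delta$ be equivariant maps with $\alpha(y) \neq \beta(y)$ for all $y \in Y$. Suppose that $\Delta_0 \subseteq \Delta$ is such that each $2$-element subset of $\Delta_0$ has the form $\{\alpha(y),\beta(y)\}$. If $R$ is an abelian group whose Sylow subgroups all have order less than $|\Delta_0|$, then
\[
M = \{ \gamma \circ \alpha - \gamma \circ \beta : \gamma \in R^{\Delta} \}
\]
is a vanishing submodule of $R^Y$.
\end{pro}

\begin{proof}
The group $M$ is the image of a homomorphism of $H$-modules $R^{\Delta} \to R^Y$. It is full because $\alpha(y) \neq \beta(y)$. Each $p$-element of $M$ is the image of a function $\gamma$ with values in the Sylow $p$-subgroup of $R$. Such a function takes the same value at two points of $\Delta_0$, so $\gamma(\alpha(y)) = \gamma(\beta(y))$ for some $y \in Y$.
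\end{proof}

Recall that an action is \emph{$2$-homogeneous} if it is transitive on the $2$-element subsets.

\begin{cor} \label{cor:homogeneous}
If $B$ has a $2$-homogeneous action on a set $\Delta$ with $|\Delta| \geq 9$, then $B \cov \Z_{120}$.
\end{cor}

\begin{proof}
Fix distinct points $\delta,\delta' \in \Delta$. Apply Proposition~\ref{pro:differences} with $Y = B$, $\alpha(b) = b\delta$, $\beta(b) = b\delta'$ and $\Delta_0 = \Delta$. The Sylow subgroups of $\Z_{120}$ have order at most $8$.
\end{proof}

\section{Prime power coverings of unbounded index} \label{sec:coverings}

We now have everything that is needed to disprove the conjecture of Giudici, Morgan and Praeger.

\begin{thm} \label{thm:main}
For each $j \geq 1$, there are a solvable $\{2,7\}$-group $A$, a normal subgroup $G$ with $A/G \cong \Z_{112}$, and an $A$-prime-power-covering subgroup $U$ of $G$ with
\[
|G:U| = 112^j.
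\]
\end{thm}

\begin{proof}
By \eqref{eq:loop}, Corollary~\ref{cor:tower} applies with $B = B_0 = R_1 = R_2 = \cdots = \Z_{112}$. The group $A_j$ is an iterated semidirect product of abelian groups of exponent $112$, so it is a solvable $\{2,7\}$-group.
\end{proof}

\begin{rem} \label{rem:NP}
These subgroups $U$ are not $A$-covering subgroups. Indeed, $G_1 = K_1$ is a full module of functions $\Z_{112} \to \Z_{112}$. The $112$ subgroups $\{ f \in K_1 : f(y) = 0 \}$ have index $112$ and share the zero function, so they do not cover $K_1$. A function without zeros has no fixed point on $X_1$, and its preimages in $G_j$ have none on $X_j$.

More generally, if $B \neq 1$ and \emph{all} elements of a full submodule of $R^B$ have a zero, the same count gives $|R| < |B|$. Chains of such modules must terminate, so Corollary~\ref{cor:tower} has no analogue that could refute the conjecture of Neumann and Praeger. For vanishing modules, the count only bounds each Sylow subgroup of $R$ separately.
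\end{rem}

Many other quotients $A/G$ are possible, and not even the prime divisors of $|G:U|$ are controlled by $A/G$.

\begin{defn}
A group $B$ is \emph{admissible} if some quotient of a subgroup of $B$ is cyclic of order $112$, is cyclic of order $120$, or has a $2$-homogeneous action of degree at least $9$.
\end{defn}

The symmetric and alternating groups of degree at least $9$ are admissible. So is the group of order $55$ formed by the maps $x \mapsto cx + b$ on $\F_{11}$ with $c$ a nonzero square: it is $2$-homogeneous because $-1$ is not a square in $\F_{11}$.

\begin{thm} \label{thm:admissible}
Let $B$ be admissible. Then there are a subgroup $B_0 \leq B$ and cyclic groups $R_j$ with $B_0 \cov R_1 \cov R_2 \cov \cdots$ such that every positive integer divides some $|R_j|$.

Consequently, for each $n \geq 1$, there are groups $U \leq G \trianglelefteq A$ such that $A/G \cong B$, the subgroup $U$ is an $A$-prime-power-covering subgroup of $G$, and $n$ divides $|G:U|$.
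\end{thm}

\begin{proof}
By Lemma~\ref{lem:rules}(1), Corollary~\ref{cor:homogeneous} and \eqref{eq:loop}, a finite chain leads from a subgroup $B_0$ of $B$ to $\Z_{112}$. We continue it as follows. For a positive integer $m$, let $S(m)$ be the finite set consisting of $2$, $7$ and all odd primes $p$ with $p^2 - 1 \mid m$. Put
\[
m_1 = 112, \qquad m_{i+1} = m_i \prod_{p \in S(m_i)} p.
\]
The sets $S(m_i)$ increase with $i$, so the prime divisors of $m_{i+1}$ are exactly the elements of $S(m_i)$. If $p^a$ is a prime power dividing $m_{i+1}$, then $p^{a-1} \mid m_i$. As $112 \mid m_i$ and $p \in S(m_i)$, one of the cases of Corollary~\ref{cor:arrows} gives $\Z_{m_i} \cov \Z_{p^a}$. Hence $\Z_{m_i} \cov \Z_{m_{i+1}}$, by Lemma~\ref{lem:rules}(2).

Once a prime lies in some $S(m_i)$, its exponent in $m_i$ tends to infinity with $i$. For an odd prime $p$, all prime divisors of $p^2-1$ are smaller than $p$. Induction on $p$ therefore shows that every prime lies in some $S(m_i)$. This proves the first statement, and the second one follows from Corollary~\ref{cor:tower}.
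\end{proof}

The relation $\Z_{112} \cov \Z_{112}$ depends on a coincidence among small primes. One might hope to rescue the conjecture by excluding these, for instance by restricting it to groups of odd order. This is not possible:

\begin{thm} \label{thm:avoiding}
For each $n \geq 1$, there is an integer $m$ with the following property. There are solvable groups $A$ of order prime to $n$, normal subgroups $G$ with $A/G \cong \Z_m$, and $A$-prime-power-covering subgroups $U$ of $G$ for which $|G:U|$ is arbitrarily large.
\end{thm}

The proof uses blocks that are not regular. We prepare it with an arithmetical lemma.

\begin{lem} \label{lem:smooth}
For each $n \geq 1$, there is a prime power $q \equiv 3 \pmod 4$ such that $q$ and $m = (q^3-1)/2$ are prime to $n$, and each prime power dividing $m$ is less than $q$.
\end{lem}

\begin{proof}
Let $\phi$ denote Euler's function. The product of the numbers $1 - 1/p$ over all odd primes diverges to zero, so there is an odd multiple $s$ of $3$ with $\phi(s) < s/3$. By Dirichlet's theorem, there is a prime $r \equiv -1 \pmod{4sn}$ so large that $(r+1)^{\phi(s)} < r^{s/3}$. Put $q = r^{s/3}$. Then $q \equiv 3 \pmod 4$, and $q$ is prime to $n$. From $2m = r^s - 1 \equiv -2 \pmod{4sn}$, we see that $m$ is prime to $sn$.

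Write $r^s - 1 = \prod_{d \mid s} \Phi_d(r)$ as a product of values of cyclotomic polynomials. A prime $p \mid m$ does not divide $s$. Hence $t^s - 1$ has no multiple root modulo $p$, and $p$ divides only one of the factors. Each prime power dividing $m$ therefore divides some $\Phi_d(r)$, and $\Phi_d(r) \leq (r+1)^{\phi(s)} < q$.
\end{proof}

For $n = 2$, one can take $q = 67$, where $m = 9 \cdot 11 \cdot 31 \cdot 49$.

\begin{proof}[Proof of Theorem~\ref{thm:avoiding}]
Let $q$ and $m$ be as in Lemma~\ref{lem:smooth}. Put $V = \F_{q^3}$, and let $C \cong \Z_m$ be the group of squares in $V^{\times}$. As $q^3 \equiv 3 \pmod 4$, we have
\begin{equation} \label{eq:squares}
V^{\times} = C \sqcup (-C).
\end{equation}
Fix a nonzero $\F_q$-linear form $\varphi: V \to \F_q$. We construct two vanishing modules and then use them in alternation.

\medskip
\noindent\textbf{Step 1.} For $v \in V$, define $f_v: C \to \F_q$ by $f_v(c) = \varphi(c^{-1}v)$, and let $M = \{ f_v : v \in V\}$. We have $c \cdot f_v = f_{cv}$, and $M$ is a full submodule. If $v \neq 0$, then the elements $\pm c^{-1}v$ exhaust $V^{\times}$, by \eqref{eq:squares}. Since $\ker \varphi$ is neither $0$ nor $V$, the function $f_v$ has a zero but is not identically zero. Hence $M$ is vanishing, and $M \cong V$.

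\medskip
\noindent\textbf{Step 2.} Let $H = M \rtimes C$ act on $Y = C \times \F_q$ as in \eqref{eq:action}. The point stabilizers lie in $M$, so their order is prime to $m$. The group $H$ also acts on $V$ by $(f_v,c)w = cw + v$, and thereby on the set $\Delta$ of affine $\F_q$-planes in $V$. Define $\alpha,\beta: Y \to \Delta$ by
\[
\alpha(b,x) = \{ w \in V : \varphi(b^{-1}w) = x \}, \qquad \beta(b,x) = \alpha(b,x+1).
\]
These two planes are distinct. The identity
\[
\varphi\big((cb)^{-1}(cw+v)\big) = \varphi(b^{-1}w) + f_v(cb)
\]
shows that $\alpha$ and $\beta$ are equivariant.

Let $\Delta_0$ be the set of the $q$ parallel planes $\alpha(1,x)$ ($x \in \F_q$), and take distinct $x,x' \in \F_q$. By \eqref{eq:squares}, we can order them so that $b = x' - x$ lies in $C$. As $b \in \F_q$, we get
\[
\alpha(b,x/b) = \alpha(1,x), \qquad \beta(b,x/b) = \alpha(1,x').
\]
All Sylow subgroups of $\Z_m$ have order less than $q$. Proposition~\ref{pro:differences} thus provides a vanishing $H$-submodule $M' \leq \Z_m^Y$.

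\medskip
\noindent\textbf{Step 3.} Suppose that we are given a covering triple with a regular block of type $C$, such as $(C,1,C)$. Form its coprime extension by $M$. By Theorem~\ref{thm:extension} and Proposition~\ref{pro:blocks}, the result is a covering triple with a block on which the induced action is that of $H$ on $Y$. By Step 2, condition \eqref{eq:coprime} holds for $R = \Z_m$, so we can form the coprime extension by $M'$. This gives a covering triple that again has a regular block of type $\Z_m \cong C$.

Each round multiplies the number of points by $qm$ and leaves $A/G \cong \Z_m$ unchanged. The groups obtained are solvable, and their orders involve only primes dividing $qm$. The theorem now follows from Proposition~\ref{pro:translation}.
\end{proof}

\section{Relative Brauer groups of infinite extensions} \label{sec:brauer}

For a field extension $E/F$, the \emph{relative Brauer group} $\Br(E/F)$ consists of the classes of those central simple $F$-algebras that are split by $E$. The goal of this section is the following theorem.

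\begin{thm} \label{thm:brauer}
Let $E/F$ be a Galois extension of number fields with admissible Galois group. Then there is a tower of number fields $E = E_0 \subseteq E_1 \subseteq \cdots$ such that every positive integer divides some degree $[E_j:E]$, and such that $E_{\infty} = \bigcup_j E_j$ satisfies
\[
\Br(E_{\infty}/F) = \Br(E/F).
\]
\end{thm}

This applies to the cyclotomic extension $\Q(\zeta_{113})/\Q$, whose group is $\Z_{112}$. It also applies to the splitting field of any polynomial of degree at least $9$ whose Galois group is the full symmetric group.

We use two results from the literature. For a finite extension $L/F$ of number fields and a place $v$ of $F$, put
\[
d_v(L) = \gcd \{ [L_w:F_v] : w \mid v \}.
\]
By the Albert--Brauer--Hasse--Noether theorem \cite[Chapter VIII]{NSW}, a class in $\Br(F)$ is split by $L$ if and only if, for each $v$, its local invariant at $v$ is annihilated by $d_v(L)$. In particular, the numbers $d_v(L)$ determine $\Br(L/F)$.

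The second result is the main step in the proof of Shafarevich's theorem on solvable Galois groups.

\begin{thm}[Shafarevich] \label{thm:shafarevich}
Let $N/F$ be a Galois extension of number fields with group $A$, and let $A$ act on a finite $p$-group $P$. Then there is a Galois extension $N'/F$ containing $N$, with $\Gal(N'/F) \cong P \rtimes A$ compatibly with the projections to $A$, such that:
\begin{enumerate}
\item the places of $N$ that are archimedean or ramified over $F$ split completely in $N'$,
\item the places of $N'$ that are ramified over $N$ have cyclic decomposition groups in $\Gal(N'/F)$.
\end{enumerate}
\end{thm}

\begin{proof}
See \cite[Theorem 9.6.7]{NSW}. The statement is given there for certain finite quotients of free pro-$p$ operator groups. Every $P$ is an equivariant image of one of these, and both conditions pass to the corresponding subfield.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:brauer}]
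Let $B = \Gal(E/F)$. Apply Corollary~\ref{cor:tower} to the chain from Theorem~\ref{thm:admissible}, and let $(A_j,G_j,X_j)$ be the resulting triples. The passage from $A_{j-1}$ to $A_j = K_j \rtimes A_{j-1}$ is a sequence of split extensions by the Sylow subgroups of the abelian group $K_j$. Repeated use of Theorem~\ref{thm:shafarevich} therefore gives fields $E = N_0 \subseteq N_1 \subseteq \cdots$ with $\Gal(N_j/F) = A_j$ and $\Gal(N_j/E) = G_j$.

We claim that every decomposition group $D \leq A_j$ is cyclic or acts faithfully on $E$. This holds for $N_0$, and it is preserved by each application of Theorem~\ref{thm:shafarevich}. Indeed, above a place as in (1), the new decomposition group maps isomorphically onto the old one. Any other place of $N'$ is either unramified over $F$ or ramified over $N$, and in both cases its decomposition group is cyclic.

Let $U_j$ be the stabilizer of the point $(1,0,\ldots,0) \in X_j$, and let $E_j \subseteq N_j$ be its fixed field. As $U_j$ maps into $U_{j-1}$, these fields form a tower with $E_0 = E$, and $[E_j:E] = |R_1| \cdots |R_j|$. This gives the statement on the degrees.

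Fix $j$ and a place $v$ of $F$, and let $D \leq A_j$ be a decomposition group above $v$. Then $d_v(E) = |D : D \cap G_j|$. The local degrees of $E_j$ above $v$ are the lengths of the $D$-orbits on $X_j$. Since point stabilizers lie in $G_j$, these are the numbers
\[
|D:D_x| = d_v(E) \cdot |D \cap G_j : D_x| \quad (x \in X_j).
\]
If $D$ acts faithfully on $E$, then $D \cap G_j = 1$, and they are all equal to $d_v(E)$. Otherwise, $D$ is cyclic. For each prime $p$, the Sylow $p$-subgroup of $D \cap G_j$ is then generated by a single $p$-element of $G_j$, which fixes some $x \in X_j$. For this $x$, the index $|D \cap G_j : D_x|$ is prime to $p$.

In both cases, $d_v(E_j) = d_v(E)$. Hence $\Br(E_j/F) = \Br(E/F)$ for all $j$. An algebra that is split by $E_{\infty}$ is already split by some $E_j$, so the theorem follows.
\end{proof}

\section{A comment on Isbell's conjecture}

Let $p$ be a prime and let $b$ be prime to $p$. Denote by $\mu_p(b)$ the supremum of all $a$ for which there is a transitive permutation group of degree $p^ab$ in which every $p$-element has a fixed point. Isbell's conjecture asserts that $\mu_p(b)$ is always finite. It arose for $p = 2$ from the study of homogeneous games \cite{Isbell}, see also \cite{CFK}.

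Lower bounds for $\mu_p(b)$ were obtained by Spiga and by Cameron, Ellis and Raynaud, see \cite{CER} and the references therein. All the bounds that we know of are of order $\log b$, which leaves room for a polynomial bound $p^a \leq b^c$. Since Theorem~\ref{thm:extension}(2) treats one prime at a time, it can be used to rule this out.

\begin{thm} \label{thm:isbell}
Put $e = 7$ if $p = 2$, and $e = p^2-1$ if $p$ is odd. For each $k \geq 1$, there is a solvable transitive permutation group of degree $p^{k(k+1)/2}e^k$ in which every $p$-element has a fixed point. In particular, for $b = e^k$,
\[
\mu_p(b) > \frac{(\log b)^2}{2(\log e)^2},
\]
where $e$ is the integer just defined.
\end{thm}

\begin{proof}
We first show by induction on $i \geq 1$ that there is a solvable transitive group of degree $p^{i(i-1)/2}e^i$ in which every $p$-element has a fixed point, and which has a regular block $Y$ of type $\Z_{ep^{i-1}}$. For $i = 1$, take the regular action of $\Z_e$.

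Given such a group, Corollary~\ref{cor:arrows} provides a vanishing module $M_i \leq \Z_{p^i}^Y$. Let $M \leq (\Z_{p^i} \times \Z_e)^Y$ be the product of $M_i$ with the group of constant functions $Y \to \Z_e$. Then $M$ is full. As $p \nmid e$, its $p$-elements lie in $M_i$, so $M$ is $p$-vanishing. By Theorem~\ref{thm:extension}(2) with $G = A$, every $p$-element of the coprime extension by $M$ has a fixed point. The degree is multiplied by $ep^i$, and the new fibers are regular blocks of type $\Z_{ep^i}$. This completes the induction.

Finally, take the group obtained for $i = k$ and form its coprime extension by $M_k$ alone. Every $p$-element still has a fixed point, and the degree becomes $p^{k(k+1)/2}e^k$.
\end{proof}

Each step of this construction consumes a new factor $e$ of the degree, so it does not bear on the finiteness of $\mu_p(b)$ for a fixed $b$.

\begin{thebibliography}{99}

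\bibitem{CER}
P.~J. Cameron, D.~Ellis, and W.~Raynaud.
\newblock Smallest cyclically covering subspaces of $\F_q^n$, and lower bounds in Isbell's conjecture.
\newblock {\em European J. Combin.}, 81:242--255, 2019.

\bibitem{CFK}
P.~J. Cameron, P.~Frankl, and W.~M. Kantor.
\newblock Intersecting families of finite sets and fixed-point-free $2$-elements.
\newblock {\em European J. Combin.}, 10:149--160, 1989.

\bibitem{CGJ}
P.~J. Cameron, M.~Giudici, G.~A. Jones, W.~M. Kantor, M.~H. Klin, D.~Maru\v{s}i\v{c}, and L.~A. Nowitz.
\newblock Transitive permutation groups without semiregular subgroups.
\newblock {\em J. London Math. Soc. (2)}, 66:325--333, 2002.

\bibitem{Dietzel}
C.~Dietzel.
\newblock Coprime extensions of indecomposable solutions to the Yang--Baxter equation.
\newblock arXiv preprint, November 2024.

\bibitem{FKS}
B.~Fein, W.~M. Kantor, and M.~Schacher.
\newblock Relative Brauer groups II.
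\newblock {\em J. Reine Angew. Math.}, 328:39--57, 1981.

\bibitem{FHS}
M.~Fusari, S.~Harper, and P.~Spiga.
\newblock Kronecker classes, normal coverings and chief factors of groups.
\newblock arXiv preprint, 2024.

\bibitem{GMP}
M.~Giudici, L.~Morgan, and C.~E. Praeger.
\newblock Prime power coverings of groups.
\newblock arXiv:2412.15543, 2024.

\bibitem{Guralnick}
R.~M. Guralnick.
\newblock Zeroes of permutation characters with applications to prime splitting and Brauer groups.
\newblock {\em J. Algebra}, 131:294--302, 1990.

\bibitem{Isbell}
J.~R. Isbell.
\newblock Homogeneous games II.
\newblock {\em Proc. Amer. Math. Soc.}, 11:159--161, 1960.

\bibitem{Jehne}
W.~Jehne.
\newblock Kronecker classes of algebraic number fields.
\newblock {\em J. Number Theory}, 9:279--320, 1977.

\bibitem{Kourovka}
E.~I. Khukhro and V.~D. Mazurov, editors.
\newblock {\em Unsolved Problems in Group Theory. The Kourovka Notebook}.
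\newblock arXiv:1401.0300.

\bibitem{Klingen}
N.~Klingen.
\newblock {\em Arithmetical Similarities. Prime Decomposition and Finite Group Theory}.
\newblock Oxford University Press, 1998.

\bibitem{KKMN}
V.~L. Kurakin, A.~S. Kuzmin, A.~V. Mikhalev, and A.~A. Nechaev.
\newblock Linear recurring sequences over rings and modules.
\newblock {\em J. Math. Sci.}, 76:2793--2915, 1995.

\bibitem{Lochter}
M.~Lochter.
\newblock Weakly Kronecker equivalent number fields.
\newblock {\em Acta Arith.}, 67:295--312, 1994.

\bibitem{NSW}
J.~Neukirch, A.~Schmidt, and K.~Wingberg.
\newblock {\em Cohomology of Number Fields}.
\newblock Springer, second edition, 2008.

\bibitem{Praeger}
C.~E. Praeger.
\newblock Kronecker classes of fields and covering subgroups of finite groups.
\newblock {\em J. Austral. Math. Soc. Ser. A}, 57:17--34, 1994.

\bibitem{Saxl}
J.~Saxl.
\newblock On a question of W. Jehne concerning covering subgroups of groups and Kronecker classes of fields.
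\newblock {\em J. London Math. Soc. (2)}, 38:243--249, 1988.

\end{thebibliography}

\end{document}
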